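# Exact tails and a law of the iterated logarithm for the second-class particle in Hammersley's process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cator and Groeneboom proved that the second-class particle in the stationary Hammersley process of density one satisfies $X_t/t\to1$ almost surely. We find the exact rate: the upper and lower limits of $(X_t-t)/(t^{2/3}(\log\log t)^{1/3})$ are $\pm3$. We also determine the tails of $X_t$ up to a factor $1+o(1)$, uniformly from the scale $t^{2/3}$ to the scale $t$. In particular, $X_t/t$ satisfies a large deviation principle with rate function $|v^{1/3}-1|^3$.

## 1. Introduction

Consider Hammersley's process with Poisson sources of intensity $\lambda$, Poisson sinks of intensity $1/\lambda$, and Poisson bulk points of intensity $1$. Let $X^\lambda_t$ be the position of a second-class particle started at the origin. The main theorem of Cator and Groeneboom [CG05, Theorem 2.1] states that $X_t^\lambda/t\to\lambda^{-2}$ almost surely. By scaling, $(X^\lambda_t)_{t\ge0}$ has the law of $(\lambda^{-1}X^1_{t/\lambda})_{t\ge0}$. We write $X=X^1$.

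### Previous results

- Cator and Groeneboom [CG06] proved that $E|X_t-t|$ has order $t^{2/3}$, with a bound $O(y^{-3})$ for deviations of size $yt^{2/3}$.
- The tails of $X_t$ are tails of exit points of longest paths (see (2.3)). For exit points in the analogous exponential model, Emrah, Janjigian and Seppäläinen [EJS] proved upper and lower bounds of the form $e^{-cy^3}$, with different constants. Bhatia [B] also proved the upper bound.
- Rahman and Virág [RV] identified the scaling limit of the second-class particle in TASEP.
- Prähofer and Spohn [PS] computed the stationary scaling function $f_{\rm KPZ}$, which describes $(X_t-t)/(2t^{2/3})$ for large $t$. They found numerically that it decays like $e^{-c|y|^3}$ with $c\approx0.295$; see also [MT].
- Sharp tail constants are known for some geodesics without stationary boundary data, namely midpoints and free endpoints [BLS, AB, DDV]. There are also large deviation principles with variational rate functions [DDV, A].

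I know of no earlier proof of a law of the iterated logarithm, an explicit rate function, or sharp tail asymptotics for $X_t$.

### New results

**Theorem 1.** *Almost surely,*
$$\limsup_{t\to\infty}\frac{X^\lambda_t-t/\lambda^2}{t^{2/3}(\log\log t)^{1/3}}=3\lambda^{-5/3},\qquad \liminf_{t\to\infty}\frac{X^\lambda_t-t/\lambda^2}{t^{2/3}(\log\log t)^{1/3}}=-3\lambda^{-5/3}.$$
*More precisely, put $b_\kappa(t)=3t^{2/3}(\log\log t+\kappa\log\log\log t)^{1/3}$. Almost surely:*

*(a) if $\kappa>1/2$, then $|X_t-t|\le b_\kappa(t)$ for all large $t$;*

*(b) if $\kappa<-2$, then each of $X_t-t>b_\kappa(t)$ and $X_t-t<-b_\kappa(t)$ holds for arbitrarily large $t$.*

The range $-2\le\kappa\le1/2$ of the second-order term is not decided here.

For $x,t>0$ define
$$I=I(x,t)=|x^{1/3}-t^{1/3}|^3 .$$
Let $L(x,t)$ be the length of a longest weakly North-East path to $(x,t)$ when $\lambda=1$.

**Theorem 2.** *Fix $\Lambda>1$. As $I\to\infty$, uniformly for $\Lambda^{-1}\le x/t\le\Lambda$,*
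$$\left.\begin{array}{ll}P(X_t\le x)&(x<t)\\ P(X_t>x)&(x>t)\end{array}\right\}=\frac{\big(1+(t/x)^{1/3}\big)^2}{2\sqrt3\,\pi}\,\frac{e^{-I}}{I^2}\,\big(1+O(I^{-1/2})\big),\tag{1.1}$$
*and*
$$\operatorname{Var}L(x,t)-|t-x|=\frac{(x^{1/3}+t^{1/3})^2}{\sqrt3\,\pi}\,\frac{e^{-I}}{I^{8/3}}\,\big(1+O(I^{-1})\big).\tag{1.2}$$

**Corollary 3.**

*(a) $X_t/t$ satisfies the large deviation principle on $[0,\infty)$ with speed $t$ and rate function $|v^{1/3}-1|^3$.*

*(b) There is $r_0$ such that, uniformly for $r_0\le r\le t^{1/5}$ and for either sign,*
$$P\big(\pm(X_t-t)>3t^{2/3}r^{1/3}\big)\asymp r^{-2}e^{-r}.\tag{1.3}$$

*(c) If $\zeta$ is any limit in law of $(X_t-t)/(2t^{2/3})$ along a sequence $t\to\infty$, then*
$$P(\pm\zeta>y)\sim\frac{243\sqrt3}{32\pi}\,y^{-6}\,e^{-8y^3/27}\qquad(y\to\infty).$$

The constant $8/27=0.296\ldots$ agrees with the numerical value in [PS]. As I recall, it also arises as the short-time limit of the geodesic rate conjectured in [DDV, Conjecture 2.11], so I do not claim to be the first to predict it.

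*Proof of Corollary 3 from Theorem 2.* (a) Formula (1.1) gives the exponential rates of $P(X_t\le vt)$ for $0<v<1$ and of $P(X_t>vt)$ for $v>1$. Also $P(X_t=0)=e^{-t}$. The rate function is continuous, strictly monotone on each side of $1$, and tends to infinity. The principle follows.

(b) For $x=t\pm3t^{2/3}r^{1/3}$ we have $I=r+O(r^{4/3}t^{-1/3})=r+O(1)$.

(c) For $x=t\pm2yt^{2/3}$ we have $I\to8y^3/27$ as $t\to\infty$. Pass to the limit in (1.1) at continuity points of the law of $\zeta$, and use monotonicity at the other points. ∎

### Method

The law of $X_t$ is obtained by differentiating $\operatorname{Var}L(x,t)$ in $x$. We compare the law of $L(x,t)$ with a signed measure that has the same mean and has variance exactly $|t-x|$. This cancels the terms of first order in Bessel functions (Section 3). The cubic terms sum to an explicit double integral, and the rest is exponentially smaller (Section 4). Theorem 1 then follows by chaining and resampling (Sections 5 and 6).

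Constants $c,C>0$ may change from line to line.

## 2. Preliminaries

Take $\lambda=1$. Let $S(z)$ and $W(s)$ count the sources in $(0,z]$ and the sinks in $(0,s]$. For points $p\le q$ (coordinatewise), let $G(p,q)$ be the length of a longest increasing chain of bulk points in the half-open rectangle $(p,q]$. For $q=(x,t)$ set
$$L^\to(q)=\max_{0\le z\le x}\{S(z)+G((z,0),q)\},\qquad L^\uparrow(q)=\max_{0\le s\le t}\{W(s)+G((0,s),q)\}.$$
Then $L=\max(L^\to,L^\uparrow)$. Reflection in the diagonal preserves the law of the model and exchanges the two arrows.

The second-class particle is nondecreasing in time. It is the discrepancy created by deleting the first sink [CG05, proof of Lemma 2.2]: this deletion lowers $L(x,t)$ by one if $x<X_t$ and leaves it unchanged otherwise. The deletion replaces $L$ by $\max(L^\to,L^\uparrow-1)$, so
$$X_t\le x\iff L^\to(x,t)=L(x,t).\tag{2.1}$$

Burke's theorem [CG05, Theorem 3.1] says in particular that the increments of $L$ along the top and right sides of a rectangle $[0,x]\times[0,t]$ are independent Poisson processes of rate one. Thus $EL(x,t)=x+t$.

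Fix $p=(a,s)$. Applying Burke's theorem to a horizontal shift and then to a vertical shift shows that $L(p+\cdot)-L(p)$ is again a stationary Hammersley process. Its sources and sinks are the increments of $L$ on the two half-lines from $p$. Let $X^p$ be its second-class particle, so that $X^p$ has the law of $X$. With $q=(a+y,s+h)$, (2.1) becomes
$$X^p_h\le y\iff L(q)=L(z,s)+G((z,s),q)\ \text{ for some }z\in[a,a+y].\tag{2.2}$$
Taking $s=0$ gives, for $0\le a\le x$,
$$P\big(L(x,t)=S(z)+G((z,0),(x,t))\text{ for some }z\in[a,x]\big)=P(X_t\le x-a).\tag{2.3}$$

**Lemma 4.** *Let $p=(a,s)$. If $X_s\le a$, then $X_{s+h}\le a+X_h^p$. If $X_s>a$, then $X_{s+h}\ge a+X^p_h$.*

*Proof.* Splitting paths at height $s$ gives, for $q=(a+y,s+h)$,
$$L^\to(q)=\max_{0\le z\le a+y}\{L^\to(z,s)+G((z,s),q)\}.$$

Suppose $X_s\le a$. Take $y=X^p_h$ and $z$ as in (2.2). Then $L^\to(z,s)=L(z,s)$, so $L^\to(q)=L(q)$, which is the first claim.

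Suppose $X_s>a$ and $0\le y<X_h^p$. The terms with $z\le a$ are smaller than $L(q)$, because $L^\to(z,s)<L(z,s)$. The terms with $z\ge a$ are smaller than $L(q)$ by (2.2). Hence $X_{s+h}>a+y$. If $X^p_h=0$, the second claim follows from monotonicity of $X$. ∎

We use three more published results.

**The variance identity** [CG06, Theorem 2.1]:
$$\operatorname{Var}L(x,t)=t-x+2E(x-X_t)_+.\tag{2.4}$$

**The Baik–Rains formula** [BR, Section 5, Step 1]. Let $L_{\alpha,\beta}$ be the length of a longest weakly North-East path to $(\tau,\tau)$ when sources and sinks have intensities $\alpha$ and $\beta$. Let $D_n(f)$ be the $n\times n$ Toeplitz determinant with symbol $f$, with $D_0=1$. For $\alpha,\beta\in[0,1)$ and $n\ge0$,
$$\sum_{k=0}^n(\alpha\beta)^kP(L_{\alpha,\beta}\le n-k)=e^{-\tau^2-(\alpha+\beta)\tau}D_n\big((1+\alpha z)(1+\beta/z)e^{\tau(z+1/z)}\big).\tag{2.5}$$

**The Geronimo–Case–Borodin–Okounkov identity** [BO, BW]. Let $f_\pm=\exp\sum_{k\ge1}c_{\pm k}z^{\pm k}$, where the coefficients decay exponentially. For $n\ge0$,
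$$D_n(f_+f_-)=e^{\sum_{k\ge1}kc_kc_{-k}}\det(1-\mathcal K)_{\ell^2\{n,n+1,\dots\}},\tag{2.6}$$
where
$$\mathcal K(i,j)=\sum_{k\ge1}(f_-/f_+)_{i+k}\,(f_+/f_-)_{-j-k}$$
and subscripts denote Laurent coefficients on the unit circle.

## 3. An exact formula

Write
$$\mathcal J(z)=e^{\tau(z-1/z)}=\sum_{m\in\mathbb Z}J_mz^m,$$
so that $J_m=J_m(2\tau)$ is a Bessel function. The $J_m$ decay faster than any exponential as $|m|\to\infty$. Since $|\mathcal J|=1$ on the unit circle,
$$\sum_m J_{m+j}J_{m+k}=\delta_{jk}.\tag{3.1}$$

For $n\in\mathbb Z$ let $H_n=(J_{n+1+i+j})_{i,j\ge0}$. This is a real symmetric Hilbert–Schmidt operator, and $\|H_n\|\le1$ by (3.1). Put
$$F_n=\det(1-H_n^2),\qquad \chi_n=\operatorname{tr}H_n^2=\sum_{k\ge1}kJ_{n+k}^2 .$$
Taking $\alpha=\beta=0$ in (2.5) and (2.6) gives $F_n=P(L_{0,0}\le n)>0$ for $n\ge0$. Hence $1-H_n^2$ is invertible for $n\ge0$.

Define
$$u_m=\sum_{k\ge0}\alpha^kJ_{m-k},\qquad v_m=\sum_{k\ge0}\beta^kJ_{m-k}.$$
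When $n$ is understood, write $H=H_n$, $u=(u_{n+i})_{i\ge0}$ and $v=(v_{n+i})_{i\ge0}$.

For $0<x<t$, scaling shows that $L(x,t)$ has the law of $L_{\alpha,\beta}$ with
$$\tau=\sqrt{xt},\qquad \beta=\sqrt{t/x},\qquad\alpha=1/\beta.\tag{3.2}$$
For these parameters set
$$\rho=e^{x-t}=\mathcal J(\alpha)=1/\mathcal J(\beta),\qquad A_n=\rho\sum_{m<n}\beta^mu_m .$$

The next formula is a finite-time analogue of one of Ferrari and Spohn [FS]. The use of a rank-one perturbation and of analytic continuation follows [BR, FS].

**Proposition 5.** *Let $0<x<t$ and $L=L(x,t)$. With the parameters (3.2), for $n\ge1$,*
$$E(n-L)_+=F_n\Big[A_n+\rho\beta^{n-1}\big\langle Hu,(1-H^2)^{-1}u\big\rangle\Big].\tag{3.3}$$
*Moreover,*
$$E(x-X_t)_+=\sum_{n\in\mathbb Z}\big[E(n-L)_+-A_n\big].\tag{3.4}$$

*Proof.* First let $\alpha,\beta\in[0,1)$ be arbitrary. Replacing $z$ by $-z$ does not change a Toeplitz determinant. We may therefore apply (2.6) to (2.5) with
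$$f_+=(1-\alpha z)e^{-\tau z},\qquad f_-=(1-\beta/z)e^{-\tau/z}.$$
The exponential factor in (2.6) is $e^{\tau^2+(\alpha+\beta)\tau}/(1-\alpha\beta)$. The Laurent coefficients are
$$(f_-/f_+)_m=u_m-\beta u_{m+1},\qquad (f_+/f_-)_{-l}=v_l-\alpha v_{l+1}.$$
Since $J_{m+1}=u_{m+1}-\alpha u_m=v_{m+1}-\beta v_m$, we have
$$(u_m-\beta u_{m+1})(v_l-\alpha v_{l+1})=J_{m+1}J_{l+1}+(1-\alpha\beta)(u_mv_l-u_{m+1}v_{l+1}).$$
By telescoping, $\mathcal K$ on $\ell^2\{n-1,n,\dots\}$ equals $H^2+(1-\alpha\beta)u\otimes v$. Hence
$$\begin{aligned}\sum_{k=0}^{n-1}(\alpha\beta)^kP(L_{\alpha,\beta}\le n-1-k)&=F_n\Big[\frac1{1-\alpha\beta}-\langle u,(1-H^2)^{-1}v\rangle\Big]\\&=F_n\Big[\sum_{m<n}u_mv_m-\langle Hu,(1-H^2)^{-1}Hv\rangle\Big].\end{aligned}\tag{3.5}$$
The second line uses $\sum_{m\in\mathbb Z}u_mv_m=1/(1-\alpha\beta)$, which follows from (3.1).

The left side of (3.5) extends to an entire function of $(\alpha,\beta)$, as one sees by conditioning on the numbers of sources and sinks. So does the last expression. Indeed, locally uniformly in $(\alpha,\beta)$, the sequences $u_m,v_m$ decay superexponentially as $m\to-\infty$ and grow at most exponentially as $m\to+\infty$. In particular, the matrix products $Hu$ and $Hv$ are entire $\ell^2$-valued functions. (The pairing is taken to be bilinear.)

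We may thus insert the parameters (3.2). The left side becomes $E(n-L)_+$.

Put $w_m=\sum_{k\ge1}\alpha^kJ_{m+k}$, $e_\alpha=(\alpha^i)_{i\ge0}$ and $e_\beta=(\beta^i)_{i\ge0}$. Completing the sums that define $v_m$ and $u_m$ gives $v_m=\rho\beta^m-w_m$ and
$$v=\rho\beta^ne_\beta-\alpha He_\alpha,\qquad u=\rho^{-1}\alpha^ne_\alpha-\beta He_\beta .$$
Thus $u\in\ell^2$ and $Hv=\alpha(1-H^2)e_\alpha-\rho\beta^{n-1}u$. Since $\alpha\langle Hu,e_\alpha\rangle=\sum_{m\ge n}u_mw_m$, the last bracket in (3.5) equals
$$A_n-\sum_{m\in\mathbb Z}u_mw_m+\rho\beta^{n-1}\langle Hu,(1-H^2)^{-1}u\rangle .$$
The middle sum vanishes by (3.1). This proves (3.3).

For (3.4), consider the signed measure $\nu_m=\rho\beta^mJ_m$ on $\mathbb Z$. Its generating function is $\exp\{t(z-1)-x(z^{-1}-1)\}$. So it has mass $1$, mean $t+x$ and variance $t-x$. Also $A_n=\sum_m(n-m)_+\nu_m$.

The signed measure $\mu_m=P(L=m)-\nu_m$ has mass zero and mean zero. Therefore
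$$E(n-L)_+-A_n=\sum_m(n-m)_+\mu_m=\sum_m(m-n)_+\mu_m .$$
Sum the first expression over $n\le0$ and the second over $n\ge1$. The sums converge absolutely, and their total is
$$\sum_m\tfrac12m(m-1)\mu_m=\tfrac12\big(\operatorname{Var}L-(t-x)\big).$$
Now apply (2.4). ∎

## 4. Proof of Theorem 2

Let $x<t\le\Lambda x$ and $I\ge1$. Constants in this section may depend on $\Lambda$. Write $\beta=e^{3\theta}$, so that $0<\theta\le\frac16\log\Lambda$. Then
$$I=8\tau\sinh^3\theta\asymp\tau\theta^3,\qquad \rho=e^{-I-6\tau\sinh\theta},\qquad\coth\theta=\frac{t^{1/3}+x^{1/3}}{I^{1/3}}.\tag{4.1}$$
For $n\in\mathbb Z$ define
$$T_n=\rho\beta^{n-1}\langle Hu,u\rangle-A_n\chi_n,\qquad R_n=E(n-L)_+-A_n-T_n .$$
By (3.4), $E(x-X_t)_+=\sum_n(T_n+R_n)$.

### 4.1 The remainder

**Lemma 6.** $\sum_{n\in\mathbb Z}|R_n|\le C\theta^{-2}e^{-(1+c)I}$.

*Proof.* For $\eta>0$ put $M_n=e^{2\tau\sinh\eta-n\eta}$. Cauchy's formula on $|z|=e^\eta$ gives, for all $n\in\mathbb Z$,
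$$|J_n|\le \frac{M_n}{2\pi}\int_{-\pi}^{\pi}e^{-2\tau\sinh\eta\,(1-\cos\varphi)}\,d\varphi\le C(\tau\eta)^{-1/2}M_n.\tag{4.2}$$
Take $\eta\in\{\theta/2,\,3\theta/4\}$. Since $\tau\theta^3\ge c$, we get $|J_n|\le C\theta M_n$. Summing geometric series gives
$$|u_n|\le CM_n,\qquad\|u\|^2\le \frac{CM_n^2}{\theta},\qquad\|H\|^2\le\chi_n\le CM_n^2,\qquad|A_n|\le \frac{C\rho\beta^nM_n}{\theta} .$$

Let $n\ge1$, and let $\sigma_j\in[0,1)$ be the eigenvalues of $H^2$. From $1-\chi_n\le F_n\le e^{-\chi_n}$ we get $|F_n-1+\chi_n|\le\chi_n^2/2$. The operator $F_n(1-H^2)^{-1}$ has eigenvalues $\prod_{j\ne i}(1-\sigma_j)\in[1-\chi_n,1]$. So it differs from the identity by at most $\chi_n$ in norm. By (3.3),
$$|R_n|\le\tfrac12\chi_n^2|A_n|+\rho\beta^{n-1}\chi_n^{3/2}\|u\|^2\le C\theta^{-1}\rho\beta^nM_n^5 .$$
For $n\le0$ the final bound also holds, because then $R_n=-A_n-T_n$ and $M_n\ge1$.

Now $\beta^nM_n^5=\exp\{10\tau\sinh\eta+n(3\theta-5\eta)\}$. Use $\eta=\theta/2$ for $n\le2\tau$ and $\eta=3\theta/4$ for $n>2\tau$. With $\psi(y)=\sinh y-y$, the two geometric series and (4.1) give
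$$\sum_n|R_n|\le C\theta^{-2}\exp\{-I-6\tau\psi(\theta)+10\tau\psi(3\theta/4)\}.$$
The power series of $\psi$ shows that $\psi(3\theta/4)\le\frac{27}{64}\psi(\theta)\le\frac12\psi(\theta)$. Finally, $\tau\psi(\theta)\ge cI$. ∎

### 4.2 The cubic term

**Lemma 7.** $\displaystyle\sum_{n\in\mathbb Z}T_n=\frac{\coth^2\theta}{2\sqrt3\,\pi}\,\frac{e^{-I}}{I^2}\big(1+O(I^{-1})\big).$

*Proof.* The numbers $J_m$ and $u_m$ are the averages of $\mathcal J(z)z^{-m}$ and $\mathcal J(z)z^{-m}/(1-\alpha z)$ over the circle $|z|=e^\theta$. Put $z_j=e^{\theta+i\varphi_j}$ and $\mathsf k(y)=y/(1-y)^2$. Summing absolutely convergent geometric series gives
$$T_n=\rho\int_{[-\pi,\pi]^3}\Big(\frac{\beta}{z_1z_2z_3}\Big)^n\,\Psi(z)\prod_{j=1}^3\mathcal J(z_j)\frac{d\varphi_j}{2\pi},$$
where
$$\Psi(z)=\frac{\alpha/z_1}{(1-\alpha z_2)(1-\alpha z_3)\big(1-\frac1{z_1z_2}\big)\big(1-\frac1{z_1z_3}\big)}-\mathsf k(\alpha z_1)\,\mathsf k\Big(\frac1{z_2z_3}\Big).$$

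We have $\beta/(z_1z_2z_3)=e^{-i(\varphi_1+\varphi_2+\varphi_3)}$, and the rest of the integrand is smooth and periodic. By Fourier inversion, summing over $n$ restricts the integral to the torus $z_1z_2z_3=\beta$. On this torus $1/(z_1z_2)=\alpha z_3$, and similarly for the other pairs. Thus
$$\Psi=g_2g_3-g_1^2,\qquad\text{where } g_j=\mathsf k(\alpha z_j).$$
Averaging over permutations of the variables and using (4.1), we obtain
$$\sum_nT_n=\frac{e^{-I}}{4\pi^2}\int_{[-\pi,\pi]^2}e^{-\Phi_1+i\Phi_2}\,B\;d\varphi_1d\varphi_2.\tag{4.3}$$
Here $\varphi_3=-\varphi_1-\varphi_2$, and with $\sigma=\tau\sinh\theta$,
$$B=-\frac16\sum_{j<l}(g_j-g_l)^2,\qquad\Phi_1=2\sigma\sum_j(1-\cos\varphi_j),\qquad\Phi_2=2\tau\cosh\theta\sum_j\sin\varphi_j .$$

Set $\xi_j=\sqrt\sigma\,\varphi_j$, $Q=\xi_1^2+\xi_2^2+\xi_3^2$ and $\varepsilon=I^{-1/2}$. Note that
$$\theta^{-1}\sigma^{-1/2}\asymp\tau\sigma^{-3/2}\asymp\varepsilon,\qquad\sigma^{-1}\le C\varepsilon^2.$$
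Since $\sum_j\varphi_j=0$, the following bounds hold on the whole domain:
$$cQ\le\Phi_1\le Q,\qquad Q-\Phi_1\le C\varepsilon^2Q^2,\qquad|\Phi_2|\le C\varepsilon Q^{3/2}.$$

From $g_j=\sum_{m\ge1}me^{-2m\theta}e^{im\varphi_j}$ we get
$$\operatorname{Re}g_j=\mathsf k(e^{-2\theta})+O(\theta^{-4}\varphi_j^2),\qquad \operatorname{Im}g_j=\gamma\varphi_j+O(\theta^{-5}|\varphi_j|^3),$$
where
$$\gamma=\sum_{m\ge1} m^2e^{-2m\theta}=\frac{\cosh\theta}{4\sinh^3\theta}\asymp\theta^{-3}.$$
As $\sum_{j<l}(\xi_j-\xi_l)^2=3Q$, it follows that
$$B=\frac{\gamma^2}{2\sigma}(Q+B_1+iB_2),\qquad|B_1|\le C\varepsilon^2(1+Q)^3,\qquad|B_2|\le C\varepsilon(1+Q)^3,$$
with $B_1,B_2$ real.

The left side of (4.3) is real. The real part of the integrand is
$$\frac{\gamma^2}{2\sigma}\Big(Qe^{-Q}+O\big(\varepsilon^2(1+Q)^5e^{-cQ}\big)\Big).$$
The quadratic form $Q(\xi_1,\xi_2)$ has determinant $3$, so $\int_{\mathbb R^2}Qe^{-Q}\,d\xi_1d\xi_2=\pi/\sqrt3$. The part of this integral outside $[-\pi\sqrt\sigma,\pi\sqrt\sigma]^2$ is $O(e^{-cI})$. Therefore
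$$\sum_nT_n=\frac{\gamma^2e^{-I}}{8\sqrt3\,\pi\sigma^2}\big(1+O(\varepsilon^2)\big).$$
Finally, $\gamma/\sigma=2\coth\theta/I$. ∎

Lemmas 6 and 7, together with (2.4) and (4.1), prove (1.2) for $x<t$. Reflection gives (1.2) for $x>t$.

### 4.3 From the variance to the tails

Fix $t$ and put
$$U(x)=\tfrac12\big(\operatorname{Var}L(x,t)-|t-x|\big)=E(x-X_t)_+-(x-t)_+ .$$
This function is convex on each side of $t$. Its right derivative is $P(X_t\le x)$ for $x<t$ and $-P(X_t>x)$ for $x>t$. By (1.2), applied with $2\Lambda$ in place of $\Lambda$,
$$U=U_0\,\big(1+O(I^{-1})\big),\qquad U_0(x)=\frac{(x^{1/3}+t^{1/3})^2}{2\sqrt3\,\pi}I^{-8/3}e^{-I}.$$

Let $D=\partial_xI$. Then $|D|=(I/x)^{2/3}\asymp I/|x-t|$ and $|\partial_x^2I|\le CI/(x-t)^2$. Take $h=\pm I^{-1/2}/|D|$, so that $|h|\asymp|x-t|I^{-3/2}$. For large $I$, the points $x$ and $x+h$ lie on the same side of $t$, and
$$\log\frac{U_0(x+h)}{U_0(x)}=-Dh+O(I^{-3/2}).$$
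Hence, for both signs of $h$,
$$\frac{U(x+h)-U(x)}h=-D\,U_0(x)\big(1+O(I^{-1/2})\big).$$
By convexity, the right derivative of $U$ at $x$ lies between these two quotients. Since $|D|U_0(x)$ is the main term of (1.1), Theorem 2 is proved. ∎

## 5. Proof of Theorem 1(a)

Fix $1/2<\kappa'<\kappa$. For large $n$ put $T=2^n$, $m=\log n$, $h_j=2^{-j}T$ and $\mathcal D_j=h_j\mathbb Z\cap[T,2T]$. Let $j_0$ be the least integer with $2^{j_0}\ge m^{3/2}$, and let $j_1=\lfloor n/2\rfloor$. Consider three events.

1. For all $s\in\mathcal D_{j_0}$, we have $|X_s-s|\le3s^{2/3}(m+\kappa'\log m)^{1/3}$.
2. For all $s\in\mathcal D_{j_1}$, we have $|X_s-s|\le nT^{2/3}$.
3. For all $j_0<j\le j_1$, all $s\in\mathcal D_j$, and all $a\in h_j^{2/3}\mathbb Z$ with $|a-s|\le2nT^{2/3}$, we have
$$|X^{(a,s)}_{h_j}-h_j|\le3h_j^{2/3}(3m+2j)^{1/3}.$$

By (1.3) and union bounds, their failure probabilities are at most, respectively,
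$$\frac{C}{n(\log n)^{1/2+\kappa'}},\qquad C2^ne^{-cn^3},\qquad C\sum_jn2^{5j/3}\,n^{-3}e^{-2j}\le Cn^{-2}.$$
All three are summable. So almost surely all three events hold for all large $n$.

Assume that they hold. Let $j_0<j\le j_1$ and $s\in\mathcal D_j$. Choose consecutive points $a<X_s\le a'$ of $h_j^{2/3}\mathbb Z$. By event 2, both points are covered by event 3. Lemma 4 then gives
$$|X_{s+h_j}-X_s-h_j|\le Ch_j^{2/3}(m+j)^{1/3}.$$

Every point of $\mathcal D_{j_1}$ is reached from a point of $\mathcal D_{j_0}$ by at most one forward step of each size $h_j$, $j_0<j\le j_1$. The total error along these steps is at most
$$C\sum_{j>j_0}h_j^{2/3}(m+j)^{1/3}\le CT^{2/3}m^{-2/3}.$$
Consecutive points of $\mathcal D_{j_1}$ are at most $2\sqrt T$ apart, and $X$ is nondecreasing. So for every $t\in[T,2T]$,
$$|X_t-t|\le3t^{2/3}(m+\kappa'\log m)^{1/3}+CT^{2/3}m^{-2/3}\le3t^{2/3}(m+\kappa'\log m+C')^{1/3}.$$
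Since $m=\log\log t+O(1)$ and $\kappa'<\kappa$, this is at most $b_\kappa(t)$ for large $n$. ∎

## 6. Proof of Theorem 1(b)

We need a crude form of the tail bounds of Baik, Deift and Johansson [BDJ]. For a rectangle of area $\tau^2$,
$$P\big(|G-2\tau|>y(1+\tau)^{1/3}\big)\le Ce^{-cy}\qquad(y\ge0).\tag{6.1}$$

Here is a short derivation. For bounded $\tau$, bound $G$ by the number of points. For large $\tau$, use $1-\chi_n\le P(G\le n)\le e^{-\chi_n}$ for $n\ge0$. Taking $\eta=\tau^{-1/3}$ in (4.2) gives $\chi_n\le Ce^{-2(n-2\tau)\tau^{-1/3}}$, which bounds the upper tail. For $n<2\tau$, the classical limit $\tau^{1/3}J_{2\tau+y\tau^{1/3}}(2\tau)\to\operatorname{Ai}(y)$, uniform for $0\le y\le1$, gives
$$\chi_n\ge(2\tau-n)\sum_{m\ge2\tau}J_m^2\ge c(2\tau-n)\tau^{-1/3}.$$
This bounds the lower tail.

For large $k$ define
$$t_k=(k!)^{36},\qquad r_k=\log k-\log\log k,\qquad x_k=t_k-3t_k^{2/3}r_k^{1/3},\qquad q_k=(x_k,t_k),$$
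$$\ell_k=k^{-2}t_k^{2/3},\qquad N_k=\lceil k^{-3}t_k^{1/3}\rceil,\qquad d_k=kt_k^{2/3}.$$
Note that
$$r_k=\log\log t_k-2\log\log\log t_k+O(1).\tag{6.2}$$
We shall prove that almost surely
$$L^\to(q_k)>L^\uparrow(q_k)\quad\text{for infinitely many }k.\tag{6.3}$$

**Step 1: an event with a margin.** Let $\mathcal A_k=\{L^\to(q_k)\ge L^\uparrow(q_k)+N_k\}$.

Consider the event that $L(q_k)=S(z)+G((z,0),q_k)$ for some $z\ge\ell_k$. By (2.3) and (1.3), its probability is
$$P(X_{t_k}\le x_k-\ell_k)\ge c\,r_k^{-2}e^{-r_k}\ge\frac c{k\log k}.$$
Adding $N_k$ independent uniform sources in $(0,\ell_k)$ turns any configuration in this event into one in $\mathcal A_k$.

The addition changes the law of the configuration by at most $CN_k/\sqrt{\ell_k}=O(k^{-2})$ in total variation. Indeed, the distance between a Poisson$(\ell)$ law and its unit shift equals its largest atom, which is $O(\ell^{-1/2})$. Hence $P(\mathcal A_k)\ge c/(k\log k)$ for large $k$, and $\sum_kP(\mathcal A_k)=\infty$.

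**Step 2: independent copies.** Let $\omega$ be the given configuration. Form $\omega_k$ by keeping

- the bulk points of $\omega$ with height in $(t_{k-1},t_k]$, and
- the sources and sinks of $\omega$ whose distance from the origin lies in $(d_{k-1},d_k]$,

and resampling everything else, independently for each $k$.

The retained regions are disjoint. So the $\omega_k$ are independent, and each has the law of $\omega$. By the second Borel–Cantelli lemma, almost surely $\omega_k\in\mathcal A_k$ for infinitely many $k$.

**Step 3: comparing $\omega_k$ with $\omega$.** For a point $p\le q_k$ on either axis, let $\Gamma(p)$ be $G(p,q_k)$ plus the number of sources or sinks between the origin and $p$. Thus $L(q_k)=\max_p\Gamma(p)$. We claim that almost surely, for all large $k$:

(i) in both $\omega$ and $\omega_k$, every maximizer of $\Gamma$ has $|p|<d_k$;

(ii) $|\Gamma(p;\omega)-\Gamma(p;\omega_k)|<N_k/2$ whenever $|p|\le d_k$.

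By (2.3), reflection and (1.3), statement (i) fails with probability at most
$$2P(X_{t_k}\le x_k-d_k)+2P(X_{x_k}\le t_k-d_k)\le Ce^{-ck^3},$$
which is summable.

For (ii), first consider the boundary counts. Within distance $d_k$ of the origin, the two boundary configurations differ only within distance $d_{k-1}$. By Doob's inequality, outside an event of probability $O(k^{-2})$, the counts differ everywhere by at most $k\sqrt{d_{k-1}}=o(N_k)$.

Next consider the bulk. Apply (6.1) with $y=\log^2t_k$ to the $O(t_k^{12})$ rectangles in $[0,t_k]\times[0,t_{k-1}]$ with corners in $t_k^{-2}\mathbb Z^2$. Any rectangle in this box lies between two such rectangles (the inner one possibly empty) whose areas differ by $O(1/t_k)$. So, outside an event of summable probability, every rectangle in the box satisfies, in both configurations,
$$\big|G-2\sqrt{\text{area}}\big|\le C(t_kt_{k-1})^{1/6}\log^2t_k\le Ct_k^{1/3}k^{-4}\log^2k=o(N_k).$$

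If $p$ has height at least $t_{k-1}$, then $G(p,q_k)$ is the same in both configurations. Otherwise,
$$G(p,q_k)=\max_z\big\{G(p,(z,t_{k-1}))+G((z,t_{k-1}),q_k)\big\}.$$
The second term is the same in both configurations, and the first changes by $o(N_k)$, uniformly in $p$ and $z$. The first Borel–Cantelli lemma now gives (i) and (ii).

**Step 4: conclusion.** Suppose that $\omega_k\in\mathcal A_k$ and that (i) and (ii) hold. Let $p^*$ maximize $\Gamma(\cdot\,;\omega_k)$. Then $|p^*|<d_k$, and
$$\Gamma(p^*;\omega_k)\ge\Gamma(p;\omega_k)+N_k$$
for every $p$ on the vertical axis. By (ii), no vertical $p$ with $|p|\le d_k$ is a maximizer in $\omega$. By (i), no other vertical $p$ is a maximizer either. This proves (6.3).

Let $\kappa<-2$. By (6.2), $t_k-x_k>b_\kappa(t_k)\ge b_\kappa(x_k)$ for large $k$. By (6.3) and (2.1), $X_{t_k}\le x_k$ infinitely often. Hence $X_{t_k}-t_k<-b_\kappa(t_k)$ infinitely often.

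Reflecting (6.3) shows that almost surely $L^\uparrow(t_k,x_k)>L^\to(t_k,x_k)$ infinitely often. By (2.1) this means $X_{x_k}>t_k$, and hence $X_{x_k}-x_k>b_\kappa(x_k)$. This proves (b).

Parts (a) and (b) give the limits $\pm3$ for $\lambda=1$. Scaling gives $\pm3\lambda^{-5/3}$ for general $\lambda$. ∎
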